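\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\def\AAA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\MM{\mathbb{M}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\CH{\mathrm{CH}}
\def\ld{\mathrm{ld}}
\def\ord{\mathrm{ord}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}

\begin{document}

\begin{frontmatter}

\title{Crepant resolutions of modular quotient singularities given by subgroups of finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a subgroup $G$ of $\GL(n,\FF_q)$ act on $m\geqslant2$ copies of the natural representation in the defining characteristic. For $m>(n-1)(q-1)$, we determine all $G$ for which the quotient has a crepant resolution. The list contains $\GL(n,\FF_q)$ itself, with $m=n(q-1)$, and hence infinitely many non-abelian simple groups. In this case the resolution is a moduli space of finite subgroup schemes of $\mathbb{G}_a^m$, and its Euler characteristic is $\binom{nq-1}{n}$. For every group in the list, we prove that the crepant resolution is unique and establish a McKay correspondence: the Grothendieck group has a basis indexed by irreducible representations of an algebraic general linear group, and the Chow ring has a basis of Hall--Littlewood polynomials. We also answer a question of Fan by constructing a crepant resolution for the permutation action of the Klein four-group in characteristic $2$.
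\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $G\subseteq\SL(n,\mathbb{C})$ be a finite group, and let $Y\to\mathbb{C}^n/G$ be a crepant resolution. Batyrev's theorem \cite{Bat} says that the Euler characteristic $e(Y)$ is the number of irreducible representations of $G$. In dimension two there is a finer statement: the irreducible representations give vector bundles which form a basis of $K_0(Y)$ \cite{GV}.

We work over an algebraically closed field $k$ of characteristic $p>0$, and write $e(Y)$ for the compactly supported $\ell$-adic Euler characteristic, where $\ell\neq p$. A finite linear group is called modular if $p$ divides its order, and small if it contains no pseudo-reflection. For small modular groups, Yasuda \cite[Section 4]{Yopen} asks when a crepant resolution exists, whether it can be built as a moduli space, when it is unique, and what its Euler characteristic is.

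The wild McKay correspondence computes $e(Y)$ under the assumption that $Y$ exists. This has been carried out for the cyclic group $C_p$ by Yasuda \cite{Ycyc}, for groups with a non-modular abelian normal subgroup of index $p$ by Fan \cite{Fan}, and for split metacyclic groups by Tavernier and Yasuda \cite{TY}. Fan conjectures that $e(Y)$ counts the indecomposable $kG$-modules, provided that there are finitely many and that the quotient by a Sylow $p$-subgroup also has a crepant resolution. Existence, however, is known in few cases. The main ones are the following.

\begin{thm}[Known results]
~
\begin{enumerate}
\item (\cite[Section 7.4]{BK}) The Hilbert--Chow morphism is a crepant resolution of $(\AAA^2)^n/S_n$ in every characteristic. There is a variant for $C_2\wr S_n$ when $p\neq2$ \cite{WY}.
\item (\cite{FL}) A small representation of $C_p$ gives a quotient with a projective crepant resolution if and only if, up to trivial summands, it is the sum of $p$ Jordan blocks of size $2$, or $p=3$ and it is one block of size $3$.
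\item (\cite{Yamamoto,FanA4}; see also \cite[Theorem 1.1]{Fan}) Crepant resolutions exist for several series of solvable groups in dimension $3$ with $p=3$ and in dimension $4$ with $p=2$, and for $\AAA^4/A_4$ with $p=2$.
\end{enumerate}
\end{thm}

In this paper we answer all four of Yasuda's questions for an arbitrary finite group acting on sufficiently many copies of a representation. Fix a power $q$ of $p$ and integers $n\geqslant1$ and $m\geqslant2$. Let $V$ be the space of $n\times m$ matrices over $k$. A subgroup $G\subseteq\GL(n,\FF_q)$ acts on $V$ by left multiplication, and this action is small. Put
$$X_G:=V/G,\qquad m_0:=(n-1)(q-1).$$
For a subspace $W\subsetneq\FF_q^n$ and a positive divisor $d$ of $q-1$, define
$$G(W,d):=\{g\in\GL(n,\FF_q)\mid g|_W=\mathrm{id}_W,\ (\det g)^d=1\}.$$

\begin{thm}[Main theorem]\label{main}
Assume that $m>m_0$, and let $G\subseteq\GL(n,\FF_q)$ be any nontrivial subgroup. Then $X_G$ has a crepant resolution if and only if one of the following holds.
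\begin{enumerate}
\item $m=n(q-1)$ and $G=G(W,q-1)$ for a subspace $W\subsetneq\FF_q^n$.
\item $m=m_0+d$ for a divisor $d$ of $q-1$, and $G=G(W,d)$ for a hyperplane $W$.
\end{enumerate}
In both cases the crepant resolution $Y\to X_G$ is unique and projective. If $a$ is the codimension of $W$, then
$$e(Y)=\binom{m+a-1}{a}.$$
\end{thm}

For groups containing $\SL(n,\FF_q)$, the hypothesis $m>m_0$ can be dropped.

\begin{cor}\label{GL}
Let $n,m\geqslant2$ and $\SL(n,\FF_q)\subseteq G\subseteq\GL(n,\FF_q)$. Then $X_G$ has a crepant resolution $Y$ if and only if $G=\GL(n,\FF_q)$ and $m=n(q-1)$. In this case $e(Y)=\binom{nq-1}{n}$.
\end{cor}

\begin{exm}
For every $n\geqslant3$, the quotient of the space of $n\times n$ matrices by the simple group $\GL(n,\FF_2)$ has a crepant resolution. For $n=3$ and $n=4$ the Euler characteristics are $10$ and $35$, while the groups have $6$ and $14$ conjugacy classes. We know of no example in the literature of a crepant resolution for a small modular action of a non-abelian simple group.
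\end{exm}

The resolution in Corollary \ref{GL} is an additive analog of the Hilbert scheme of points. A general point of $X_G$ is an $n$-dimensional $\FF_q$-subspace of $k^m$, and $Y$ allows this subspace to degenerate to a non-reduced subgroup scheme of $\mathbb{G}_a^m$.

The binomial coefficient in the main theorem has a representation-theoretic meaning, in which the finite group is replaced by the algebraic group $\GL_a$. Let $\Lambda$ be the set of partitions
$$\lambda=(\lambda_1,\dots,\lambda_a),\qquad m>\lambda_1\geqslant\dots\geqslant\lambda_a\geqslant0,$$
so that $\#\Lambda=\binom{m+a-1}{a}$. Write $L_\lambda$ for the irreducible representation of $\GL_a$ over $k$ with highest weight $\lambda$, and $P_\lambda(x_1,\dots,x_a;t)$ for the Hall--Littlewood polynomial. The resolution carries a natural vector bundle $\cQ$ of rank $a$, which extends the tautological bundle of the $kG$-module $(\FF_q^n/W)\otimes k$. Let $x_1,\dots,x_a$ be its Chern roots.

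\begin{thm}[McKay correspondence]\label{mckay}
Let $Y$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $Y$ is a disjoint union of affine spaces, one of codimension $|\lambda|$ for each $\lambda\in\Lambda$.
\item The classes $P_\lambda(x_1,\dots,x_a;q)$ with $\lambda\in\Lambda$ form a $\ZZ$-basis of the Chow ring $\CH^*(Y)$, and $P_\lambda(x_1,\dots,x_a;q)=0$ whenever $\lambda_1\geqslant m$.
\item The vector bundles $L_\lambda(\cQ)$ with $\lambda\in\Lambda$ form a $\ZZ$-basis of $K_0(Y)$.
\end{enumerate}
\end{thm}

\begin{rem}
For $n=1$ these theorems give the classical resolution of $\frac1m(1,\dots,1)$. Case 2 of Theorem \ref{main} with $n=2$, $q=p$ and $d=1$ is the resolution of Fan and Li \cite{FL}, which is the closest earlier result. Apart from Corollary \ref{GL}, we do not classify the range $m\leqslant m_0$. It contains further examples, such as $(\AAA^2)^n/S_n$ for $n\geqslant3$.
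\end{rem}

Our last result concerns an example from \cite[Section 5]{Fan}. Fan shows that a crepant resolution for the permutation action of the Klein four-group in characteristic $2$ would have Euler characteristic $6$, and leaves its existence open.

\begin{thm}\label{klein}
Let $p=2$, and let $C_2^2=\{e,(12)(34),(13)(24),(14)(23)\}$ permute the coordinates of $\AAA^4$. Then $\AAA^4/C_2^2$ has a projective crepant resolution.
\end{thm}

Section 2 contains four lemmas from birational geometry. Section 3 constructs the resolutions. The idea is to use Lang's theorem to present $[V/G]$ as an open substack of a quotient by a connected group, and then to pass to another open substack which is a variety. Section 4 shows that there are no other crepant resolutions. Section 5 computes the Euler characteristic and proves Theorem \ref{mckay}, and Section 6 proves Theorem \ref{klein}.

\section{Preliminaries}

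Varieties are separated. Let $X$ be a normal $\QQ$-Gorenstein variety. A crepant resolution of $X$ is a proper birational morphism $f:Y\to X$ from a smooth variety with $K_Y=f^*K_X$. We do not require $f$ to be projective.

A divisor $F$ over $X$ is a prime divisor on a normal variety $Y$ with a birational morphism $f:Y\to X$, identified with its valuation $\ord_F$. It is exceptional if its center on $X$ has codimension at least two. Its log discrepancy is
$$\ld_X(F):=1+\ord_F(K_Y-f^*K_X).$$
If $Y$ is a crepant resolution, then $\ld_X(F)=\ld_Y(F)$ is a positive integer for every $F$ over $X$, and it equals $1$ exactly when $F$ is a divisor on $Y$.

The first lemma is a standard form of the Hurwitz formula.

\begin{lem}\label{hurwitz}
Let $X'\to X$ be a finite surjective morphism of normal $\QQ$-Gorenstein varieties which is \'etale in codimension one. Let $F'$ be a divisor over $X'$, lying above the divisor $F$ over $X$. Let $r$ be the ramification index and $s$ the inseparable degree of the residue extension. Then
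$$\ld_{X'}(F')=r\,\ld_X(F)+\delta$$
for an integer $\delta\geqslant0$, and $\delta=0$ if and only if $p\nmid rs$.
\end{lem}

\begin{proof}
Let $t$ be a uniformizer at $F$, and let $u_2,\dots,u_N$ lift a separating transcendence basis of $k(F)$. The form $\eta=\frac{dt}{t}\wedge du_2\wedge\dots\wedge du_N$ generates the logarithmic top forms at $F$. Since $K_{X'}$ is the pullback of $K_X$, the formula holds with $\delta$ the order of $\eta$ as a logarithmic form at $F'$. Writing $t$ as a unit times the $r$-th power of a uniformizer at $F'$, we see that $\delta\geqslant0$ and that the residue of $\eta$ along $F'$ is $r\,d\bar u_2\wedge\dots\wedge d\bar u_N$. This is nonzero exactly when $p\nmid r$ and $k(F')/k(F)$ is separable.
\end{proof}

The next lemma is an analog of Yamagishi's theorem that a complex linear group with a crepant resolution is generated by junior elements \cite{Yamagishi}. We use a fixed point argument in the manner of Koll\'ar and Szab\'o \cite{KS}.

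\begin{lem}\label{generation}
Let $G\subseteq\GL(V)$ be finite, let $Y\to V/G$ be a resolution, and let $\widetilde Y$ be the normalization of $Y$ in $k(V)$. Then $G$ is generated by the inertia groups of the prime divisors on $\widetilde Y$.
\end{lem}

\begin{proof}
These inertia groups generate a normal subgroup $N$. The cover $\widetilde Y/N\to Y$ is \'etale in codimension one, hence \'etale by purity of the branch locus. Thus $G/N$ acts freely on $\widetilde Y/N$, and it is enough to show that each $g\in G$ fixes a point of $\widetilde Y$.

Choose linear coordinates $z_1,z_2,\dots$ on $V$ with $gz_i\in k^\times z_i+\sum_{j>i}kz_j$. Let $v$ be a monomial valuation with $\QQ$-linearly independent weights $0<v(z_1)<v(z_2)<\cdots$. Then $v(gh)\geqslant v(h)$ for all $h\in k[V]$, and equality holds because $g$ has finite order. The residue field of $v$ is $k$. As $\widetilde Y\to V$ is proper, $v$ has a unique center on $\widetilde Y$. It is a closed point fixed by $g$.
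\end{proof}

For projective morphisms, the argument of the following lemma is used in \cite{FL}.

\begin{lem}\label{onedivisor}
Let $X=V/G$ with $G$ finite, and let $f:Y\to X$ be a resolution with exactly one exceptional prime divisor $F$. Then $\cO_Y(-F)$ is ample, and
\begin{equation}\label{proj}
Y\cong\mathrm{Proj}\bigoplus_{i\geqslant0}\{h\in k[X]\mid\ord_F(h)\geqslant i\}.
\end{equation}
\end{lem}

\begin{proof}
The class group of $X$ is torsion. In particular $X$ is $\QQ$-factorial, so the exceptional locus of $f$ is $F$ \cite[1.40]{Deb}. For ampleness, it suffices to show that each $y\in Y$ has an affine neighborhood which is the non-vanishing locus of a section of $\cO_Y(-cF)$ for some $c>0$.

If $y\notin F$, choose $h\in k[X]$ vanishing on $f(F)$ but not at $f(y)$. The section $h^2$ of $\cO_Y(-F)$ has non-vanishing locus $f^{-1}(X_h)\cong X_h$.

If $y\in F$, take any affine neighborhood $U$ of $y$. Its complement is the support of an effective divisor $Z$ which does not contain $F$. A multiple $Nf_*Z$ is the divisor of some $h\in k[X]$, and $\mathrm{div}_Y(h)=NZ+cF$ with $c\geqslant0$. If $c=0$, then $U=f^{-1}(X_h)$ is affine and proper over $X_h$, hence finite over it. This is impossible because $U$ meets $F$. So $c>0$, and $U$ is the non-vanishing locus of the section $h$ of $\cO_Y(-cF)$.

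Thus $Y$ is the Proj of the section ring of $\cO_Y(-F)$, which is the ring in \eqref{proj} because $X$ is normal.
\end{proof}

Finally, we recall a well-known property of the generic determinant, with a proof valid in every characteristic.

\begin{lem}\label{det}
Let $U$ be the product of the space of $s\times s$ matrices with an affine space, and let $\Delta\subset U$ be the divisor of the determinant. For every divisor $F\neq\Delta$ over $U$,
$$\ld_U(F)\geqslant1+\ord_F(\Delta).$$
\end{lem}

\begin{proof}
We may assume that the center of $F$ lies in $\Delta$, so that it has codimension at least two. If $s=1$, complete $t_1=\det$ to a regular system of parameters $t_1,t_2,\dots$ at the generic point of the center. Then $\ld_U(F)\geqslant\ord_F(t_1)+\ord_F(t_2)$, as required.

Let $s\geqslant2$. Where some matrix entry is invertible, the Schur complement identifies $(U,\Delta)$ with an open subset of the corresponding pair for $s-1$. By induction, we may therefore assume that the center lies in the locus where the matrix is zero. Let $U'$ be the blowup of this locus, with exceptional divisor $Z$, and let $\Delta'$ be the strict transform of $\Delta$. The pair $(U',\Delta')$ is again locally of the type for $s-1$. Hence
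$$\ld_U(F)-\ord_F(\Delta)=\ld_{U'}(F)-\ord_F(\Delta')+(s^2-s-1)\ord_F(Z)\geqslant1.\qedhere$$
\end{proof}

\section{The existence part of the main theorem}

In this section $m\geqslant2$ is arbitrary. We choose coordinates such that $W$ is spanned by the standard vectors $e_{a+1},\dots,e_n$, and write $W_R=W\otimes_{\FF_q}R$ for an $\FF_q$-algebra $R$. Let $\MM$ be the affine space of $n\times n$ matrices which fix $W$ pointwise, and let $P=\MM\cap\GL_n$. This is a smooth connected algebraic group over $\FF_q$, and
$$\Gamma:=P(\FF_q)=G(W,q-1).$$
For a matrix or vector $u$, let $u^{(q)}$ denote its entrywise $q$-th power. The group $P$ acts on $\MM\times V$ by
$$g\cdot(A,B)=\bigl(gA(g^{(q)})^{-1},\,gB\bigr).$$

\begin{defn}
For $(A,B)\in\MM\times V$, let $b_1,\dots,b_m$ be the columns of $B$, and let $\phi$ be the semilinear map $u\mapsto Au^{(q)}$ of $k^n$. The pair is \emph{stable} if $W$ and the vectors $\phi^ib_j$ $(i\geqslant0,\ 1\leqslant j\leqslant m)$ span $k^n$. The stable pairs form a $P$-invariant open subset $S\subseteq\MM\times V$.
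\end{defn}

The action of $g$ replaces $\phi^ib_j$ by $g\phi^ib_j$. The charts below, and the cells in Section 5, are semilinear versions of the familiar ones for Quot schemes of the affine line and for noncommutative Hilbert schemes (see \cite{Rei}).

\begin{prop}\label{quotient}
There is a Zariski locally trivial $P$-torsor $S\to Y$, where $Y$ is a smooth quasi-projective variety covered by open subsets isomorphic to $\AAA^{nm}$.
\end{prop}

\begin{proof}
Let $\nu=(\nu_1,\dots,\nu_m)$ be a sequence of non-negative integers with sum $a$. Let $C_\nu(A,B)\in\MM$ be the matrix whose first $a$ columns are
$$b_1,\phi b_1,\dots,\phi^{\nu_1-1}b_1,\ \dots,\ b_m,\phi b_m,\dots,\phi^{\nu_m-1}b_m.$$
Then $C_\nu(g\cdot(A,B))=gC_\nu(A,B)$. Hence $S_\nu:=\{\det C_\nu\neq0\}$ is equivariantly isomorphic to $P\times Y_\nu$, where $Y_\nu:=\{C_\nu=1\}$.

On $Y_\nu$ the listed vectors are $e_1,\dots,e_a$, and $\phi e_i=Ae_i$. The remaining data of $(A,B)$ are the vectors
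$$v_j:=\phi^{\nu_j}b_j\in k^n\qquad(1\leqslant j\leqslant m),$$
which are arbitrary. Here $v_j$ is a column of $A$ if $\nu_j>0$, and a column of $B$ if $\nu_j=0$. Thus $Y_\nu\cong\AAA^{nm}$.

For a stable pair, let $E_j$ be the smallest $\phi$-stable subspace containing $W$ and $b_1,\dots,b_j$, and put $\nu_j=\dim E_j/E_{j-1}$. Then $b_j,\dots,\phi^{\nu_j-1}b_j$ give a basis of $E_j/E_{j-1}$, so the pair lies in $S_\nu$. Therefore the $S_\nu$ cover $S$, and the $Y_\nu$ glue to a smooth irreducible scheme $Y=S/P$ of finite type.

Let $\cQ$ be the vector bundle on $Y$ associated with the $P$-module $k^n/W_k$, and let $\cL=\det\cQ$. Each $\det C_\nu$ is a section of $\cL$ with non-vanishing locus $Y_\nu$. These loci are affine and cover $Y$, so $\cL$ is ample. In particular, $Y$ is separated and quasi-projective.
\end{proof}

The function $\det A$ is the determinant of a generic $a\times a$ block. It is an irreducible polynomial on $\MM\times V$, and it vanishes at the origin of every $Y_\nu$. It transforms by the character $\det^{1-q}$, so it defines a prime divisor $D\subset Y$ with
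\begin{equation}\label{classD}
\cO_Y(-D)\cong\cL^{q-1}.
\end{equation}

Let $V^\circ$ be the set of $B\in V$ such that $(1,B)$ is stable. A subspace of $k^n$ is stable under $u\mapsto u^{(q)}$ exactly when it is defined over $\FF_q$. Hence $V\setminus V^\circ$ is the union of the subspaces $(H\otimes k)^m$, where $H\subset\FF_q^n$ runs over the hyperplanes containing $W$. It has codimension $m\geqslant2$.

\begin{prop}\label{morphism}
The map $B\mapsto(1,B)$ induces an isomorphism $V^\circ/\Gamma\cong Y\setminus D$. Its inverse extends to a projective birational morphism $f:Y\to X_\Gamma$ whose only exceptional divisor is $D$.
\end{prop}

\begin{proof}
By Lang's theorem \cite{Lang}, the map $P\to P$, $g\mapsto g(g^{(q)})^{-1}$, is a $\Gamma$-torsor. Its pullback along $(A,B)\mapsto A$ is the map
$$P\times V^\circ\to S\setminus\{\det A=0\},\qquad(g,B)\mapsto g\cdot(1,B).$$
This map is also the pullback of $V^\circ\to Y\setminus D$ along $S\to Y$. By descent, $V^\circ\to Y\setminus D$ is a $\Gamma$-torsor, which proves the first assertion.

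To obtain $f$, we show that the elements of $k[V]^\Gamma$ are regular along $D$. Let $(A,B)$ be the universal pair on a chart $Y_\nu$, and let $B_0$ be the generic point of $V$. Put $C=C_\nu(1,B_0)\in P(k(V))$. Then $(1,B_0)=C\cdot(A,B)$, that is,
\begin{equation}\label{lang}
C^{(q)}=CA,\qquad B_0=CB.
\end{equation}
Extend $\ord_D$ to $k(V)$, and let $\mu$ be the least value of an entry of $C$. The first equation gives $q\mu\geqslant\mu$, so $\mu\geqslant0$. By the second equation, the entries of $B_0$ have non-negative values, as required.

Since $Y$ is quasi-projective, it remains to check the valuative criterion for discrete valuation rings whose generic point maps to the dense open set $Y\setminus D$. Let $R\supseteq k$ be such a ring, with fraction field $K$. Let $(A,B)\in S(K)$ satisfy $\det A\neq0$, and assume that its image in $X_\Gamma$ extends to $R$. There are a finite separable extension $K'/K$ and an element $C\in P(K')$ such that $C\cdot(A,B)=(1,B')$. Let $R'$ be the integral closure of $R$ in $K'$; it is finite over $R$. As $V\to X_\Gamma$ is finite, $B'$ has entries in $R'$.

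Let $M\subset K^n$ be the $R$-module generated by $W$ and all $\phi^ib_j$. It spans $K^n$ and satisfies $\phi M\subseteq M$. Moreover $CM\subseteq(R')^n$. Hence $M$ is finitely generated, and $M\cap W_K=W_R$. So $M$ has a basis ending with $e_{a+1},\dots,e_n$, which means that $gM=R^n$ for some $g\in P(K)$. The pair $g\cdot(A,B)$ has entries in $R$, and its reduction is stable by the definition of $M$. This gives the required $R$-point of $Y$, and $f$ is projective.

Finally, $Y\setminus D$ is proper over $V^\circ/\Gamma$ and dense in $f^{-1}(V^\circ/\Gamma)$, so the two sets coincide. Thus $f(D)$ has codimension at least two.
\end{proof}

\begin{rem}
Suppose that $W=0$. A stable pair defines the finite group scheme
$$\mathrm{Spec}\ \mathrm{Sym}(k^n)/(u^q-\phi u\mid u\in k^n)$$
of order $q^n$, and the functions $b_1,\dots,b_m$ embed it in $\mathbb{G}_a^m$. For the pair $(1,B)$, the image is the $\FF_q$-span of the rows of $B$. By Drinfeld's correspondence \cite[\S2]{Dri}, $Y$ is the moduli space of the subgroup schemes of $\mathbb{G}_a^m$ of order $q^n$ defined by $\FF_q$-linear polynomials. We will not need this description.
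\end{rem}

\begin{prop}\label{discrepancy}
$\displaystyle\ld_{X_\Gamma}(D)=\frac{m-m_0}{q-1}$.
\end{prop}

\begin{proof}
The action of $P$ on $\MM\times V$ is affine-linear, and its linear part is
$$T=\mathrm{Hom}\bigl((k^n/W_k)^{(q)},k^n\bigr)\oplus(k^n)^{\oplus m},$$
where the superscript denotes the Frobenius twist. We also have $\mathrm{Lie}\,P=\mathrm{Hom}(k^n/W_k,k^n)$. The determinants of these two $P$-modules are $\det^{a-qn+m}$ and $\det^{a-n}$. The tangent bundle of $Y$ is the quotient of the bundle associated with $T$ by the bundle associated with $\mathrm{Lie}\,P$. Therefore
$$\omega_Y\cong\cL^{n(q-1)-m},$$
and \eqref{classD} gives $(q-1)K_Y\sim(m-n(q-1))D$.

On the other hand, $(q-1)K_{X_\Gamma}\sim0$ because the action is small. No nonzero multiple of $D$ is principal, since every unit on $V^\circ$ is constant. Hence
$$K_Y=f^*K_{X_\Gamma}+\Bigl(\frac{m}{q-1}-n\Bigr)D.\qedhere$$
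\end{proof}

\begin{defn}
For a divisor $d$ of $q-1$, let $Y(W,d)$ be the normalization of $Y$ in $k(V)^{G(W,d)}$. In particular, $Y(W,q-1)=Y$.
\end{defn}

\begin{prop}\label{cover}
Let $G=G(W,d)$. The morphism $Y(W,d)\to X_G$ is projective and birational. It has one exceptional divisor $D'$, the divisor $-D'$ is Cartier and ample, and
$$\ld_{X_G}(D')=\frac{m-m_0}{d}.$$
The variety $Y(W,d)$ is smooth if and only if $d=q-1$ or $a=1$.
\end{prop}

\begin{proof}
The first assertion holds because $X_G$ is the normalization of $X_\Gamma$ in $k(V)^G$. Put $r=(q-1)/d$, and let $C$ be as in \eqref{lang}. The stabilizer of $z=(\det C)^d$ in $\Gamma$ is $G$, so $k(V)^G=k(Y)(z)$. By \eqref{lang},
\begin{equation}\label{kummer}
z^r=\det A.
\end{equation}
This equation defines an integral hypersurface in $Y_\nu\times\AAA^1$. It is smooth over the complement of the singular locus of $D$, so it is normal by Serre's criterion. Therefore it is the preimage of $Y_\nu$ in $Y(W,d)$. The divisor $D'=\{z=0\}$ is isomorphic to $D$, and $rD'$ is the pullback of $D$. The assertions about $D'$ now follow from \eqref{classD}, Lemma \ref{hurwitz} and Proposition \ref{discrepancy}.

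The hypersurface \eqref{kummer} is singular exactly when $r\geqslant2$ and $D$ is singular. Since $S\to Y$ is smooth, $D$ is singular exactly where $A$ has corank at least two. This cannot happen if $a=1$. If $a\geqslant2$, it happens at the origin of $Y_\nu$ for $\nu=(a-1,1,0,\dots,0)$.
\end{proof}

\begin{cor}\label{existence}
In both cases of Theorem \ref{main}, $X_G$ has a projective crepant resolution.
\end{cor}

\begin{proof}
Apply Proposition \ref{cover} with $d=m-m_0$.
\end{proof}

\section{The classification part of the main theorem}

To treat an arbitrary subgroup $G$, we compare $X_G$ with the quotient by the whole general linear group. In this section, $\Gamma=\GL(n,\FF_q)$, and $Y$ and $D$ denote the objects of Section 3 for the zero subspace.

For a hyperplane $H\subset\FF_q^n$, put $I_H=G(H,q-1)$ and $T_H=G(H,1)$. The group $T_H$ has order $q^{n-1}$, and the determinant identifies $I_H/T_H$ with $\FF_q^\times$. Thus $T_H$ is the unique Sylow $p$-subgroup of $I_H$.

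\begin{lem}\label{inertia}
The divisors over $V$ lying above $D$ are indexed $\Gamma$-equivariantly by the hyperplanes $H\subset\FF_q^n$. The inertia group of the divisor indexed by $H$ is $I_H$.
\end{lem}

\begin{proof}
Take $\nu=(n,0,\dots,0)$, and let $y,y_2,\dots,y_m$ be the columns of the generic matrix $B_0$. The matrix $C$ in \eqref{lang} is the Moore matrix $(y,y^{(q)},\dots,y^{(q^{n-1})})$. The coordinates of $Y_\nu$ are the entries of
$$v_1=C^{-1}y^{(q^n)},\qquad v_j=C^{-1}y_j\quad(j\geqslant2).$$
The entries of $v_1$ are the Dickson invariants, which generate $k[y]^\Gamma$ \cite{Dic}. Therefore the normalization of $Y_\nu$ in $k(V)$ is
$$\mathrm{Spec}\,k[y,v_2,\dots,v_m]=\AAA^n\times\AAA^{n(m-1)},$$
with $\Gamma$ acting only on the first factor. The preimage of $D$ is defined by $(\det C)^{q-1}$. By Moore's identity, its components are the hyperplanes $(H\otimes k)\times\AAA^{n(m-1)}$. The pointwise stabilizer of such a component is $I_H$.
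\end{proof}

For $G\subseteq\Gamma$, let $D_H$ be the divisor over $X_G$ which lies below the divisor indexed by $H$. It depends only on the $G$-orbit of $H$.

\begin{prop}\label{alldivisors}
Let $G\subseteq\Gamma$ be any subgroup.
\begin{enumerate}
\item If $T_H\subseteq G$, write $G\cap I_H=G(H,d_H)$. Then
$$\ld_{X_G}(D_H)=\frac{m-m_0}{d_H}.$$
\item If $m>m_0$, then every other exceptional divisor over $X_G$ has log discrepancy greater than $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\alpha=(m-m_0)/(q-1)$. We apply Lemma \ref{hurwitz} to $X_G\to X_\Gamma$.

In a Galois extension, the order of the inertia group of a divisor is the product of the ramification index and the inseparable residue degree. Hence the numbers $r,s$ for $D_H$ over $D$ satisfy
$$rs=[I_H:G\cap I_H].$$
This index is prime to $p$ exactly when $T_H\subseteq G$. In that case $s=1$, $r=(q-1)/d_H$ and $\delta=0$, which proves the first assertion. Otherwise $\delta\geqslant1$, so $\ld_{X_G}(D_H)\geqslant r\alpha+1$. This is greater than $1$ when $m>m_0$.

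Now assume that $m>m_0$. Every remaining exceptional divisor over $X_G$ lies above an exceptional divisor $F\neq D$ over $X_\Gamma$. By Lemma \ref{hurwitz}, it suffices to show that
$$\ld_{X_\Gamma}(F)=\ld_Y(F)+(\alpha-1)\ord_F(D)$$
is greater than $1$. The divisor $F$ is exceptional over $Y$, so this number is at least $2$ if $\ord_F(D)=0$. Suppose that $\ord_F(D)>0$. Since $S\to Y$ is locally a product with $P$, and $S$ is open in $\MM\times V$, Lemma \ref{det} applies to $(Y,D)$. It gives $\ld_{X_\Gamma}(F)\geqslant1+\alpha\,\ord_F(D)>1$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Existence is Corollary \ref{existence}, and the Euler characteristic is computed in Proposition \ref{cells} below. Suppose conversely that $Y'\to X_G$ is a crepant resolution, and put $d=m-m_0$. Let $\mathcal{H}$ be the set of hyperplanes $H$ with $T_H\subseteq G$ and $d_H=d$. By Proposition \ref{alldivisors}, the exceptional divisors on $Y'$ are exactly the $D_H$ with $H\in\mathcal{H}$.

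As the action is small, non-exceptional divisors have trivial inertia. By Lemmas \ref{generation} and \ref{inertia}, $G$ is generated by the groups $G\cap I_H$ with $H\in\mathcal{H}$. Since $G$ is nontrivial, $\mathcal{H}$ is not empty. Hence $d$ divides $q-1$, and these groups are the $G(H,d)$. Let $W$ be the intersection of the members of $\mathcal{H}$, and let $a$ be its codimension. Then $G\subseteq G(W,d)$.

Choose a basis of $\FF_q^n$ such that the first $a$ coordinate hyperplanes belong to $\mathcal{H}$. Then $G$ contains every elementary transvection $e_j\mapsto e_j+ce_i$ with $j\leqslant a$, $i\neq j$ and $c\in\FF_q$. These generate
$$G(W,1)=\mathrm{Hom}(\FF_q^a,W)\rtimes\SL(a,\FF_q).$$
As $G$ also contains an element whose determinant has order $d$, we conclude that $G=G(W,d)$.

This group acts transitively on the hyperplanes containing $W$. So there is exactly one exceptional divisor over $X_G$ with log discrepancy $1$, and by Proposition \ref{cover} it is $D'$. By Lemma \ref{onedivisor}, $Y'$ is the variety \eqref{proj} for $F=D'$. The same is true of $Y(W,d)$, since $-D'$ is ample on it. Therefore $Y'\cong Y(W,d)$ over $X_G$. This proves uniqueness and projectivity. Since $Y'$ is smooth, Proposition \ref{cover} shows that $d=q-1$ or $a=1$.
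\end{proof}

\begin{proof}[Proof of Corollary \ref{GL}]
The group $G$ contains every $T_H$. If $m\leqslant m_0$, then $\ld_{X_G}(D_H)\leqslant0$ by Proposition \ref{alldivisors}, so there is no crepant resolution. If $m>m_0$, apply the main theorem. Since $G$ fixes no nonzero vector, $W=0$ and $a=n\geqslant2$, so only case 1 can occur.
\end{proof}

\section{Computation of the Euler characteristic}

In this section $Y=Y(W,d)$, where $d=q-1$ or $a=1$. We keep the symbol $\cQ$ for the pullback to $Y$ of the bundle defined in Section 3. The three propositions below prove the three parts of Theorem \ref{mckay}.

\begin{prop}\label{cells}
The variety $Y$ has a cellular decomposition with one cell of codimension $|\lambda|$ for each $\lambda\in\Lambda$. Consequently $e(Y)=\#\Lambda$, and $\CH^*(Y)$ is a free abelian group of rank $\#\Lambda$.
\end{prop}

\begin{proof}
Assume first that $d=q-1$, and use the notation from the proof of Proposition \ref{quotient}. Let $Z_\nu\subseteq Y_\nu$ be the locus where $\dim E_j/E_{j-1}=\nu_j$ for all $j$. These loci partition $Y$. Inside $Y_\nu\cong\AAA^{nm}$, the locus $Z_\nu$ is defined by the linear conditions
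$$v_j\in W_k+\langle e_1,\dots,e_{\nu_1+\dots+\nu_j}\rangle\qquad(1\leqslant j\leqslant m).$$
So it is an affine space of codimension $\sum_j(j-1)\nu_j$. Associate with $\nu$ the partition having $\nu_j$ parts equal to $j-1$. This is a bijection onto $\Lambda$, and the codimension is $|\lambda|$.

The functions $\dim E_j$ are lower semicontinuous, and $\sum_j(n-\dim E_j)=|\lambda|$ on $Z_\nu$. Hence the boundary of each cell lies in the union of the cells of smaller dimension.

If $a=1$ and $\nu_j=1$, then $\det A$ is the first coordinate of $v_j$, on which the above conditions impose nothing. By \eqref{kummer}, the preimage of $Z_\nu$ in $Y(W,d)$ is again an affine space. This gives the decomposition for all $d$.

The classes of the closures of the cells generate $\CH^*(Y)$ \cite[Example 1.9.1]{Ful}. They are independent, because their images form a basis of the $\ell$-adic Borel--Moore homology.
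\end{proof}

Recall from \cite[III.2]{Mac} that
\begin{equation}\label{HL}
P_\lambda(x_1,\dots,x_a;t)=\sum_{w\in S_a/S_a^\lambda}w\Bigl(x^\lambda\prod_{\lambda_i>\lambda_j}\frac{x_i-tx_j}{x_i-x_j}\Bigr),
\end{equation}
where $S_a^\lambda$ is the stabilizer of $\lambda$. This is the monomial symmetric polynomial of $\lambda$ plus a $\ZZ[t]$-linear combination of those of smaller partitions in the dominance order. In particular, the $P_\lambda(x;q)$ form a $\ZZ$-basis of the ring of symmetric polynomials.

\begin{prop}\label{chow}
In $\CH^*(Y)$ we have $P_\lambda(x;q)=0$ whenever $\lambda_1\geqslant m$. The classes $P_\lambda(x;q)$ with $\lambda\in\Lambda$ form a $\ZZ$-basis.
\end{prop}

\begin{proof}
By Proposition \ref{cells}, it suffices to prove the vanishing and to show that the Chern classes of $\cQ$ generate $\CH^*(Y)$.

If $a=1$, the sections $b_1,\dots,b_m$ of $\cQ$ define a morphism $Y\to\mathbb{P}^{m-1}$. If $d=q-1$, passing to $k^n/W_k$ defines a morphism from $Y$ to the variety of Proposition \ref{quotient} with $(n,W)$ replaced by $(a,0)$. In each case the morphism is a coordinate projection over every standard chart of the target, so the pullback on Chow groups is surjective \cite[Proposition 1.9]{Ful}. Both claims are clear for $\mathbb{P}^{m-1}$. We may therefore assume that $W=0$, $a=n$ and $d=q-1$.

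Now $Y=S/\GL_a$, and $S$ is open in a linear representation of $\GL_a$. Hence $\CH^*(Y)=\CH^*_{\GL_a}(S)$ is generated by the Chern classes of $\cQ$ \cite{EG}.

Let $\lambda_1\geqslant m$, and let $s$ be the multiplicity of $\lambda_1$ in $\lambda$. Let $\pi:Z\to Y$ be the Grassmann bundle of rank $s$ quotients of $\cQ$, with universal sequence
$$0\to\mathcal{K}\to\pi^*\cQ\to\mathcal{N}\to0.$$
Write $\mathrm{Fr}$ for the $q$-th power Frobenius. The universal pair gives sections $b_j$ of $\cQ$ and a map $\mathrm{Fr}^*\cQ\to\cQ$. These induce a section of
$$\mathcal{N}^{\oplus m}\oplus\mathcal{H}om(\mathrm{Fr}^*\mathcal{K},\mathcal{N}).$$
A zero of this section would be a proper $\phi$-stable subspace containing all $b_j$. By stability there is none, so the top Chern class of the bundle vanishes. Let $x_1,\dots,x_s$ be the Chern roots of $\mathcal{N}$, and $x_{s+1},\dots,x_a$ those of $\mathcal{K}$. Frobenius pullback multiplies Chern roots by $q$, so
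$$(x_1\cdots x_s)^m\prod_{i\leqslant s<j}(x_i-qx_j)=0\quad\text{in }\CH^*(Z).$$

Multiply this relation by $(x_1\cdots x_s)^{\lambda_1-m}P_\mu(x_{s+1},\dots,x_a;q)$, where $\mu=(\lambda_{s+1},\dots,\lambda_a)$, and apply the Gysin formula
$$\pi_*(h)=\sum_{w\in S_a/(S_s\times S_{a-s})}w\Bigl(\frac{h}{\prod_{i\leqslant s<j}(x_i-x_j)}\Bigr).$$
By \eqref{HL}, the result is $P_\lambda(x;q)=0$. (The description of Hall--Littlewood polynomials by such pushforwards is due to Pragacz \cite{Pra}.)
\end{proof}

\begin{prop}\label{ktheory}
The classes of the bundles $L_\lambda(\cQ)$ with $\lambda\in\Lambda$ form a $\ZZ$-basis of $K_0(Y)$.
\end{prop}

\begin{proof}
A symmetric polynomial in $\ZZ[\xi_1,\dots,\xi_a]$ is the character of a virtual representation of $\GL_a$, so it can be evaluated on $\cQ$ to give a class in $K_0(Y)$. Filter $K_0(Y)$ by the codimension of supports. There is a surjective ring homomorphism $\CH^*(Y)\to\mathrm{gr}\,K_0(Y)$ \cite[Chapter 15]{Ful}. By the splitting principle, it sends $P_\lambda(x;q)$ to the class in $\mathrm{gr}^{|\lambda|}K_0(Y)$ of
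$$\Pi_\lambda:=P_\lambda(\xi_1-1,\dots,\xi_a-1;q).$$
By Proposition \ref{chow}, the $\Pi_\lambda$ with $\lambda\in\Lambda$ generate $K_0(Y)$.

These polynomials have degree less than $m$ in each variable. The characters of the $L_\lambda$ with $\lambda\in\Lambda$ form a $\ZZ$-basis of the symmetric polynomials with this property, because they are unitriangular with respect to the monomial symmetric polynomials. So the $L_\lambda(\cQ)$ generate $K_0(Y)$. The Chern character and Proposition \ref{cells} show that $K_0(Y)$ has rank $\#\Lambda$, and hence the generators form a basis.
\end{proof}

\begin{rem}
Let $n=2$, $q=p$ and $a=1$. Then $G\cong C_p\rtimes C_d$, and the subgroup $C_p$ acts on $V$ by $m=p-1+d$ Jordan blocks of size $2$. The formula of Tavernier and Yasuda \cite{TY}, obtained from the wild McKay correspondence, gives $e(Y)=dm/(m-p+1)=m$. This agrees with Proposition \ref{cells}.
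\end{rem}

\section{The permutation action of the Klein four-group}

In this section $p=2$, and $G=C_2^2$ permutes the coordinates $x_1,\dots,x_4$ of $\AAA^4$. We construct the resolution as a double cover of a blowup of the Hilbert scheme of two points in the plane.

\begin{proof}[Proof of Theorem \ref{klein}]
Put
$$y_1=x_1+x_2,\quad w_1=x_1x_2,\qquad y_2=x_3+x_4,\quad w_2=x_3x_4.$$
The quotient of $\AAA^4$ by the dihedral group $\langle G,(12)\rangle$ is the symmetric square of the $(y,w)$-plane. Let $Z_0=\mathrm{Hilb}^2(\AAA^2)$. The function $z=x_1/y_1+x_3/y_2$ is $G$-invariant, and $(12)$ sends it to $z+1$. Thus $k(\AAA^4)^G=k(Z_0)(z)$, and
$$z^2+z=\beta:=\frac{w_1}{y_1^2}+\frac{w_2}{y_2^2}.$$
The canonical sheaf of $\AAA^4/G$ is generated by
$$\omega=dx_1\wedge\dots\wedge dx_4=\frac{dy_1\wedge dw_1\wedge dy_2\wedge dw_2}{y_1y_2}.$$

The variety $Z_0$ is covered by two affine spaces, on each of which the numerator of $\omega$ is the standard volume form. The first parametrizes the ideals $(y^2+c_1y+c_2,\ w+u_0+u_1y)$, and there
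$$y_1y_2=c_2,\qquad\beta=\frac{u_0c_1^2}{c_2^2}+\frac{u_1c_1}{c_2}.$$
The second parametrizes the ideals $(w^2+g_1w+g_2,\ y+v_0+v_1w)$, and there
$$y_1y_2=v_0^2+g_1v_0v_1+g_2v_1^2,\qquad\beta=\frac{g_1(v_0^2+g_2v_1^2)}{(y_1y_2)^2}.$$

Let $Z_1\to Z_0$ be the blowup of the surface of subschemes contained in the line $y=0$. This surface misses the first chart, and it is $\{v_0=v_1=0\}$ in the second. On the chart of $Z_1$ given by $v_1=\epsilon$ and $v_0=\epsilon\eta$, we replace the coordinate $g_2$ by $h=\eta^2+g_1\eta+g_2$. Then $\omega$ is the standard volume form divided by $\epsilon h$, and
$$\beta=\frac{g_1(h+g_1\eta)}{(\epsilon h)^2}.$$
On the chart given by $v_0=\epsilon'$ and $v_1=\epsilon'\eta'$, only the points with $\eta'=0$ are not yet covered.

Let $\Sigma\subset Z_1$ be the strict transform of the surface of subschemes supported at a single point of the line $y=0$. In our charts it is $\{c_1=c_2=0\}$ and $\{g_1=h=0\}$, and it misses $\{\eta'=0\}$. So $\Sigma$ is smooth. Let $Z\to Z_1$ be its blowup.

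On each chart of $Z$, write $\omega$ as the standard volume form divided by a function $\theta$, and put $b=\theta^2\beta$. Direct substitution gives the following table.
$$
\begin{array}{c|c|c|c|c}
\text{chart}&\text{coordinates}&\theta&b&\partial\\ \hline
c_1=c_2t&c_2,t,u_0,u_1&1&u_0t^2+u_1t&\\
c_2=c_1t&c_1,t,u_0,u_1&t&u_0+u_1t&\partial_{u_0}\\
h=g_1t&\epsilon,\eta,g_1,t&\epsilon t&t+\eta&\partial_\eta\\
g_1=ht&\epsilon,\eta,h,t&\epsilon&t+t^2\eta&\partial_t\\
\text{near }\eta'=0&\epsilon',\eta',g_1,g_2&\epsilon'(1+g_1\eta'+g_2\eta'^2)&g_1(1+g_2\eta'^2)&\partial_{g_1}
\end{array}
$$
The function $\zeta=\theta z$ satisfies
\begin{equation}\label{double}
\zeta^2+\theta\zeta+b=0.
\end{equation}
This hypersurface is \'etale over $Z$ where $\theta\neq0$. The derivation in the last column satisfies $\partial\theta=0$ and $\partial b=1$; in the last row this holds along $\eta'=0$, which is all that we need. Hence the hypersurfaces \eqref{double} are smooth. They are therefore charts of the normalization $Y$ of $Z$ in $k(\AAA^4)^G$.

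By adjunction, the canonical sheaf of \eqref{double} is generated by the standard volume form divided by $\theta$, which is $\omega$. Finally, $\AAA^4/G$ is the normalization of the symmetric square in $k(\AAA^4)^G$, so there is a projective birational morphism $Y\to\AAA^4/G$. It is a crepant resolution.
\end{proof}

\begin{rem}
By \cite[Corollary 5.5]{Fan}, this resolution has Euler characteristic $6$. On the other hand, Theorem \ref{main} with $q=2$, $n=m=3$ and $a=1$ gives a small action of the same abstract group $C_2^2$ on $\AAA^9$ with $e(Y)=3$. In both cases $G$ is its own Sylow subgroup, so the Sylow hypothesis of Fan's conjecture holds. Thus, for groups of infinite representation type, the Euler characteristic is not an invariant of the abstract group even under that hypothesis.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bat} V.~V. Batyrev, Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs, J. Eur. Math. Soc. 1 (1999), 5--33.

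\bibitem{BK} M. Brion, S. Kumar, Frobenius Splitting Methods in Geometry and Representation Theory, Birkh\"auser, 2005.

\bibitem{Deb} O. Debarre, Higher-Dimensional Algebraic Geometry, Springer, 2001.

\bibitem{Dic} L.~E. Dickson, A fundamental system of invariants of the general modular linear group with a solution of the form problem, Trans. Amer. Math. Soc. 12 (1911), 75--98.

\bibitem{Dri} V.~G. Drinfeld, Varieties of modules of $F$-sheaves, Funct. Anal. Appl. 21 (1987), 107--122.

\bibitem{EG} D. Edidin, W. Graham, Equivariant intersection theory, Invent. Math. 131 (1998), 595--634.

\bibitem{FanA4} L. Fan, Crepant resolution of $\mathbb{A}^4/A_4$ in characteristic $2$, Proc. Japan Acad. Ser. A Math. Sci. 99 (2023), 71--76.

\bibitem{Fan} L. Fan, Euler characteristic of crepant resolutions of specific modular quotient singularities, arXiv:2411.18113.

\bibitem{FL} L. Fan, H. Li, Resolutions of linear $p$-cyclic quotient singularities, arXiv:2609.07182.

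\bibitem{Ful} W. Fulton, Intersection Theory, 2nd ed., Springer, 1998.

\bibitem{GV} G. Gonzalez-Sprinberg, J.-L. Verdier, Construction g\'eom\'etrique de la correspondance de McKay, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 409--449.

\bibitem{KS} J. Koll\'ar, E. Szab\'o, Fixed points of group actions and rational maps, appendix to Z. Reichstein, B. Youssin, Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties, Canad. J. Math. 52 (2000), 1018--1056.

\bibitem{Lang} S. Lang, Algebraic groups over finite fields, Amer. J. Math. 78 (1956), 555--563.

\bibitem{Mac} I.~G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{Pra} P. Pragacz, A Gysin formula for Hall--Littlewood polynomials, Proc. Amer. Math. Soc. 143 (2015), 4705--4711.

\bibitem{Rei} M. Reineke, Cohomology of noncommutative Hilbert schemes, Algebr. Represent. Theory 8 (2005), 541--561.

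\bibitem{TY} J. Tavernier, T. Yasuda, The McKay correspondence and local heights for wild-by-tame split metacyclic groups, arXiv:2605.04697.

\bibitem{WY} M.~M. Wood, T. Yasuda, Mass formulas for local Galois representations and quotient singularities II: dualities and resolution of singularities, Algebra Number Theory 11 (2017), 817--840.

\bibitem{Yamagishi} R. Yamagishi, On smoothness of minimal models of quotient singularities by finite subgroups of $\mathrm{SL}_n(\mathbb{C})$, Glasg. Math. J. 60 (2018), 603--634.

\bibitem{Yamamoto} T. Yamamoto, Crepant resolutions of quotient varieties in positive characteristics and their Euler characteristics, arXiv:2106.11526.

\bibitem{Ycyc} T. Yasuda, The $p$-cyclic McKay correspondence via motivic integration, Compos. Math. 150 (2014), 1125--1168.

\bibitem{Yopen} T. Yasuda, Open problems in the wild McKay correspondence and related fields, arXiv:2107.07073.

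\end{thebibliography}

\end{document}
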